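\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\P{{\bf P}}
\def\A{{\bf A}}
\def\Nm{{\rm N}}
\def\sH{{\sf H}}
\def\cA{{\cal A}}
\def\e{\varepsilon}
\def\p{\varphi}
\def\ra{\rightarrow}
\def\ga{{\mathfrak a}}
\def\gb{{\mathfrak b}}
\def\gc{{\mathfrak c}}
\def\gd{{\mathfrak d}}
\def\gm{{\mathfrak m}}
\def\gp{{\mathfrak p}}
\newenvironment{pf}{\noindent{\em Proof.}}{\hfill $\Box$\medskip}

\title{Rational points on cubic surfaces\\ and adjoint fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the asymptotic formula predicted by Batyrev, Manin, Peyre and
Tschinkel for the number of rational points of bounded height on a split
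smooth cubic surface over a number field, for every ample divisor not
proportional to the anticanonical one. We also prove it for a generic ample
divisor on an arbitrary split rational surface and, in all dimensions, for
divisors whose adjoint fibration has conics, projective spaces or their Weil
restrictions as fibers. The results depend on Vojta's height inequality,
proofs of which were announced in December 2026.
\end{abstract}

\section{Adjoint fibrations}

Let $X$ be a smooth projective variety over a number field $F$ and $L$ an
ample divisor on $X$. All varieties are geometrically integral. Assume that
$K_X$ is not pseudo-effective, and put
\[ a=\min\{t\in\R \mid K_X+tL \mbox{ is pseudo-effective}\}. \]
Let $b$ be the codimension of the minimal supported face of the
pseudo-effective cone which contains $K_X+aL$.

\begin{dfn}\label{elem}
{\rm We call $L$ {\em elementary} if $a\in\Q$ and there exist
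\begin{itemize}
\item a birational morphism $\beta:\tilde X\ra X$ with $\tilde X$ smooth and
projective, and a surjective morphism $\pi:\tilde X\ra W$ to a projective
variety (possibly a point) with function field $k$;
\item a finite field extension $k'/k$, a Severi--Brauer variety $P$ of
dimension $m\geq1$ over $k'$, and a birational morphism $\p$ from the generic
fiber $\tilde X_k$ to the Weil restriction $Y=R_{k'/k}P$,
\end{itemize}
such that
\[ K_{\tilde X}+a\beta^*L\sim_{\Q}\pi^*A+E, \]
where $A$ is an ample $\Q$-divisor, $E$ is effective, and the components of
$E_k$ are exactly the $\p$-exceptional divisors.}
\end{dfn}

In this case $b=1$, because ${\rm Pic}\,Y$ has rank one.

\begin{prop}\label{surf}
Let $X$ be a surface. Then either $L$ is elementary with $k'=k$, or there is a
birational morphism $X\ra S$ to a Del Pezzo surface of degree at most $8$ such
that $K_X+aL$ is a combination, with positive coefficients, of all the
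exceptional curves. In the second case $b$ is the rank of ${\rm Pic}\,S$.
\end{prop}

\begin{pf}
The number $a$ is rational by the rationality theorem. Run the minimal model
program for $K_X+aL$ over $F$. Each step contracts $(-1)$-curves, and the image
of $L$ stays ample. We arrive at a smooth surface $S$ on which $K_S+aL_S$ is
semiample and not big. The divisor $K_X+aL$ exceeds its pullback by a positive
combination of all the exceptional curves. If $K_S+aL_S$ defines a map to a
curve, its generic fiber is a conic. Otherwise $-K_S\sim_\Q aL_S$ is ample, and
$L$ is elementary if $K_S^2=9$.
\end{pf}

We call a geometrically rational surface {\em split} if the Galois group acts
trivially on its geometric Picard group.

\begin{prop}\label{generic}
On a split rational surface, the ample classes which are not elementary with
$k'=k$ lie in a union of proper linear subspaces, locally finite in the ample
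cone.
\end{prop}

\begin{pf}
Such a class $L$ lies in the span of $K_X$ and of the total transforms $e_i$ of
the contracted curves. This span has codimension $9-K_S^2\geq1$. The classes
$e_i$ are effective and $L\cdot e_i<1/a$, so only finitely many of them occur
when $L$ varies in a compact set.
\end{pf}

\noindent
The adjunction formula gives examples of higher dimension.

\begin{prop}\label{ex}
The ample divisor of bidegree $(p,q)$ is elementary on the following smooth
hypersurfaces:

{\rm (i)} the cubic bundles $\sum_{i=0}^3l_i({\bf x})y_i^3=0$ in
$\P^n\times\P^3$ of {\rm \cite{BT96}}, if $p<nq$;

{\rm (ii)} those of bidegree $(2,2)$ in $\P^2\times\P^2$, if $p\neq q$;

{\rm (iii)} those of bidegree $(d,2)$ in $\P^n\times\P^3$ $(d,n\geq1)$, if
$2p>(n+1-d)q$.
\end{prop}

In (i) one projects to $\P^3$. The generic fiber is $\P^{n-1}$ for $n\geq2$.
For $n=1$ the projection is birational, $a=4/(3p+q)$, and $K_X+aL$ is a positive
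multiple of the exceptional divisor. In (iii) the generic fiber over $\P^n$ is a
quadric surface of Picard rank one, hence the Weil restriction of a conic.

\section{Heights and Vojta's inequality}

We normalize $|\cdot|_v$ as the modulus of the Haar measure on $F_v$. If $L$ is
very ample, we fix a basis $s_0,\ldots,s_N$ of its sections and put
\[ H(x)=\prod_v\max_j|s_j(x)|_v,\qquad
N(U,L,B)={\rm Card}\{x\in U(F)\mid H(x)\leq B\}. \]
All asymptotic formulas refer to such heights. An ample divisor is treated by
passing to a multiple. In estimates we also use Weil heights $H_D=\exp h_D$ of
arbitrary $\Q$-divisors $D$.

\begin{theo}[Vojta's inequality]\label{vojta}
Let $Z$ be a smooth projective variety over $F$, $A$ an ample divisor and
$\e>0$. Then $h_{K_Z}(z)\leq\e h_A(z)+O(1)$ for all $z\in Z(F)$ outside a proper
closed subset.
\end{theo}

This is the main conjecture of \cite{Vo} with empty boundary divisor. Proofs
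have been announced in \cite{AAC} and \cite[Theorem A]{OAI}. We have not checked
them, and the reader may regard \ref{vojta} as a hypothesis. It is used only
through Theorem \ref{upper}.

\begin{lem}[cf.\ \cite{Si}]\label{gcd}
Let $V\subset Z$ be closed of codimension at least $c\geq2$, and fix an integral
model of $Z$. For $z\in Z(F)$ outside a proper closed subset,
\[ (c-1)\sum_{\gp}\log\Nm\gp\leq-h_{K_Z}(z)+\e h_A(z)+O(1), \]
where $\gp$ runs over the primes at which $z$ reduces into the closure of $V$.
\end{lem}

\begin{pf}
Apply \ref{vojta} to a smooth blow-up $Z'\ra Z$ on which the preimage of $V$ is
a divisor. Each of its components has coefficient at least $c-1$ in the
effective divisor $K_{Z'/Z}$.
\end{pf}

Let $Y\subset\P^N$ be a variety of positive dimension and $D\geq1$. We call a
finite set $\cA\subset Y(F)$ {\em $\rho$-spread} if every form of degree $D$
which is nonzero on $Y$ vanishes at no more than $\rho|\cA|$ points of $\cA$.
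Put $M=\binom{N+D}{N}$.

\begin{lem}\label{sample}
Fix $\eta>0$, let $B$ be large and put $P=B^\eta$. Let ${\cal P}$ be a set of
$\gg P/\log P$ primes with norms in $(P,2P]$. Suppose that $\cA$ is
$\rho$-spread, consists of points of height $B^{O(1)}$, and has at least
$P^{2M+1}$ elements. Then there are $\gp\in{\cal P}$, a hyperplane modulo $\gp$
not containing the reduction of $Y$, and a subset $\cA'\subset\cA$ reducing into
this hyperplane, such that $|\cA'|\geq|\cA|/(16P)$ and $\cA'$ is
$O((\rho+P^{-1})\log B)$-spread.
\end{lem}

\begin{pf}
The Veronese map turns the points into lines in $F^M$. For ${\cal R}\subset\cA$
with $|{\cal R}|\geq|\cA|/2$, choose a subspace $V\subset F^M$ maximizing
$|{\cal R}\cap V|P^{-2\dim V}$. Start with ${\cal R}=\cA$, remove
${\cal R}\cap V$, and repeat. This gives disjoint sets $\cA_i$ covering at least
half of $\cA$, with $|\cA_i|\geq P^{-2M}|\cA|/2\geq P/2$. By maximality, a form
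of degree $D$ vanishes either on all of $\cA_i$ or at no more than
$P^{-2}|\cA_i|$ of its points.

Choose $\gp\in{\cal P}$ and a linear form modulo $\gp$ uniformly at random. Let
$n_i$ be the number of points of $\cA_i$ at which the form vanishes, but put
$n_i=0$ if it vanishes on the reduction of $Y$. The latter event has probability
at most $\Nm\gp^{-2}$. Two distinct points have the same reduction with
probability $O(P^{-1}\log B)$, and otherwise they impose independent conditions.
Hence
\[ {\bf E}\,n_i\geq|\cA_i|/(4P),\qquad
{\bf E}\,n_i^2\ll|\cA_i|^2P^{-2}\log B. \]
Discard the $i$ with $n_i>\Lambda|\cA_i|/P$, where $\Lambda$ is a large multiple
of $\log B$. This lowers ${\bf E}\,n_i$ by at most $|\cA_i|/(8P)$. So for some
choice the points counted by the remaining $n_i$ form a set $\cA'$ with
$|\cA'|\geq|\cA|/(16P)$. A form of degree $D$ which is nonzero on $Y$ vanishes
at no more than $(\Lambda\rho P^{-1}+P^{-2})|\cA|$ points of $\cA'$.
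\end{pf}

\begin{theo}\label{upper}
Let $X$ be a smooth projective variety and $L$ an ample $\Q$-divisor such that
$K_X+L$ is $\Q$-linearly equivalent to an effective divisor. For every $\e>0$
there is a nonempty open $U\subset X$ with $N(U,L,B)\ll B^{1+\e}$.
\end{theo}

\begin{pf}
Embed $X$ in $\P^N$. We show by induction on $m$ that for every $d$ there is a
$U$ such that
\[ N(Y\cap U,L,B)\ll B^{1+\e}(\log B)^{O(1)} \]
uniformly for all subvarieties $Y\subset X$ of dimension at most $m$ and degree
at most $d$. This is clear for $m=0$.

Parametrize the subvarieties $Y_t$ of dimension $m$ and degree at most $d$ by
the Hilbert scheme, so that $t$ is the space of forms of a fixed degree $D_0$
vanishing on $Y_t$. By Noetherian induction it suffices to treat the rational
points of a small open subset $T^\circ$ of a given subvariety of this scheme. If
the corresponding $Y_t$ lie in a proper closed subset of $X$, we remove that
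subset. Otherwise we may assume that $T^\circ$ is smooth and carries a smooth
projective family ${\cal Y}\ra T^\circ$ of resolutions of the $Y_t$. On the
generic fiber, $K_{{\cal Y}/T^\circ}-K_X$ is effective, by the ramification
formula for a subfamily which is generically finite over $X$. Hence a multiple
of $K_{{\cal Y}/T^\circ}+L$ is effective there. Let $T$ be a smooth projective
compactification of $T^\circ$.

Let $\cA$ be the set counted by $N(Y_t\cap U,L,B)$. The rational points of a
hypersurface section of $Y_t$ of bounded degree lie on boundedly many
subvarieties of bounded degree and smaller dimension. By induction we may
therefore assume that $\cA$ is $(\log B)^{-J-1}$-spread in degree $D$, for
constants $D\geq D_0$ and $J$ chosen below. Then $t$ is determined by linear
conditions at boundedly many points of $\cA$, so its height is $B^{O(1)}$. In
particular $|h_{K_T}(t)|\leq C_1\log B$, with $C_1$ independent of $D$ and $J$.

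Fix an integer $n$ with $(n-N-1)(1+\e/2)>n+C_1+1$. Let $Z$ be a smooth
projective compactification of the $n$-th fiber power of ${\cal Y}$ which maps
to $T\times X^n$, and let $L_1,\ldots,L_n$ be the pullbacks of $L$. We use the
following theorem of Berndtsson and P\u{a}un \cite[\S4]{BP}: for a fibration
$Z\ra T$ of smooth projective varieties and a semiample $\Q$-divisor $\Delta$,
the divisor $K_{Z/T}+\Delta$ is pseudo-effective if a multiple of it is
effective on the general fiber. Thus $K_{Z/T}+\sum L_i$ is pseudo-effective.

Let $V\subset Z$ be the closure of the set of tuples $(t;x_1,\ldots,x_n)$ such
that the $x_i$ lie on a hyperplane not containing $Y_t$. Its codimension is at
least $n-N$. By \ref{gcd}, all tuples from $\cA^n$ outside a fixed proper closed
subset of $Z$ satisfy
\begin{equation}\label{rep}
(n-N-1)\sum_\gp\log\Nm\gp\leq(n+C_1+1)\log B+O(1),
\end{equation}
where $\gp$ runs over the primes of reduction into $V$. We include in this
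closed subset the locus where $Z$ does not map isomorphically onto its image in
$T\times X^n$. Choose a form $G(t;x_1,\ldots,x_n)$, of some degree $D\geq D_0$
in each $x_i$, which vanishes on the closed subset but not on $Z$. Shrink
$T^\circ$ so that $G$ is nonzero on every $Y_t^n$.

Put $\eta=\e/(4M+6)$ and $J=\lceil(1+\e/2)/\eta\rceil$, and suppose that
$|\cA|\geq B^{1+\e}$. For all but $O(1)$ primes of norm greater than $B^\eta$,
the point $t$ reduces into a fixed model of $T^\circ$. At these primes, a tuple
which reduces into a hyperplane not containing the reduction of $Y_t$ reduces
into $V$, because this incidence condition is constructible over the ring of
integers. Apply \ref{sample} $J$ times, with distinct primes of this kind. The
sets obtained have at least $P^{2M+1}$ elements, and the last one is
$O(1/\log B)$-spread. Choosing $x_1,\ldots,x_n$ in it one at a time, we can
achieve $G(t;x_1,\ldots,x_n)\neq0$. For this tuple
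$\sum\log\Nm\gp\geq(1+\e/2)\log B$, which contradicts (\ref{rep}) for large $B$.
\end{pf}

\section{Heights on projective spaces}

Let $F'$ be a number field of degree $d$ and $H_{F'}$ the standard height on
$\P^m(F')$. By \cite{Sch}, the number of points with $H_{F'}^{m+1}\leq B$ is
asymptotic to $c_{F'}B$ for a constant $c_{F'}>0$. Let $\mu=\prod\mu_u$ be the
measure on $\P^m(\A_{F'})$ for which $\mu_u$ is the image of the normalized Haar
measure on $\{\max|z_i|_u\leq1\}$. It is the Tamagawa measure, scaled to have
mass $1$.

\begin{lem}\label{schanuel}
Let $\gm$ be an ideal of $F'$, let ${\cal C}\subset\P^m({\cal O}_{F'}/\gm)$, and
let $\omega\geq0$ be a semi-algebraic function on $\P^m(F'\otimes\R)$. Suppose
that $|{\rm disc}\,F'|$, $\Nm\gm$ and $\omega$ are at most $Q$. For $B\geq1$,
the number of $y\in\P^m(F')$ which reduce into ${\cal C}$ and satisfy
$H_{F'}(y)^{m+1}\leq B\omega(y)$ is
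\[ c_{F'}\mu({\cal C})B\int\omega\,d\mu+O(Q^CB^{1-\delta}). \]
Here $C\geq1$ and $\delta\in(0,1)$ depend only on $m$ and $d$. The implied
constant also depends on the number and degrees of the polynomials defining
$\omega$.
\end{lem}

\begin{pf}
Put $n=m+1$. For an integral ideal $\ga$ of norm $Q^{O(1)}$ in each class, we
count vectors $z$ whose coordinates generate $\ga$, in Schanuel's fundamental
domain for the units. The class number and the regulator are $\ll Q^{O(1)}$, and
nonzero vectors of the unit lattice have length $\gg1$. As in \cite{Schm}, cut a
fundamental parallelotope of this lattice into $\ll Q^{O(1)}$ parallelotopes of
bounded diameter. After multiplication by some $\xi\in F'\otimes\R$ of norm
one, each piece of the domain lies in a ball of radius $\ll Q^{O(1)}B^{1/nd}$.
The pieces and their translates belong to a fixed family definable in
$\R_{\exp}$.

Fix $z$ modulo $\ga\gm$, and remove the remaining coprimality condition by
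M\"obius inversion over the ideals $\gb$ prime to $\gm$. Only those with
$\Nm\gb\ll Q^{O(1)}B^{1/n}$ occur. We have to count points in $Q^{O(1)}$ cosets
of the lattice $\xi(\ga\gb\gm)^n$, whose first minimum is $\gg\Nm\gb^{1/d}$.
By \cite[Theorem 1.3]{BW}, each count equals volume divided by covolume, up to
\[ O\bigl(Q^{O(1)}(1+B^{1-1/nd}\Nm\gb^{-n+1/d})\bigr). \]
The sum of these errors over $\gb$ and the tail of the main term are
$O(Q^CB^{1-1/2nd})$. In polar coordinates the volume is proportional to
$\int\omega\,d\mu$, and the congruence contributes the factor $\mu({\cal C})$.
\end{pf}

\begin{lem}\label{split}
Let a simple $\Q$-algebra have a basis $e_1=1,\ldots,e_s$ with integral
structure constants bounded by $Q$. Then its simple module has a basis in which
the $e_i$ act by integral matrices with entries $O_s(Q^2)$.
\end{lem}

\begin{pf}
Take a lattice in the module which is stable under the $e_i$, and any norm
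$\|\cdot\|_0$. The norm $\|x\|=\max_i\|e_ix\|_0$ satisfies
$\|e_jx\|\leq sQ\|x\|$. If $x$ is a shortest nonzero lattice vector, the $e_jx$
span the module. So the successive minima differ by factors of at most $sQ$, and
a reduced basis has the required property.
\end{pf}

In the rest of this section $m=1$ and $G={\rm PGL}_2$. In a family of local
estimates, the implied constant is understood to be $1$ outside a fixed finite
set of places. Let $\|\cdot\|_v$ be the maximum norm on $F_v^2$, and put
$\delta_v(z,z')=|\det(z,z')|_v/(\|z\|_v\|z'\|_v)$. For $g\in G(\A_F)$ and
$\ell\in\P^1(F)$ with coordinate vector $z$, define
\[ \sH(\ell,g)=\prod_v\frac{\|zg_v\|_v^2}{|\det g_v|_v},\qquad
f_W(g)={\rm Card}\{\ell\mid\sH(\ell,g)\leq W\}. \]

\begin{lem}\label{twist}
{\rm (i)} For $\ell\neq\ell'$ one has
$\sH(\ell,g)\sH(\ell',g)=\prod_v\delta_v(\ell g_v,\ell'g_v)^{-2}\gg1$. Moreover
$f_W(g)\ll1+W$.

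{\rm (ii)} The mean of $f_W$ on $G(F)\backslash G(\A_F)$ is $O(W)$. The same
holds for ${\rm SL}_2$.

{\rm (iii)} Let $\Omega\subset\P^1(\A_F)$ be defined at finitely many places and
have boundary of measure zero. If $W\min_\ell\sH(\ell,g)\ra\infty$, the number
of $\ell$ with $\sH(\ell,g)\leq W$ and $\ell g\in\Omega$ is
$(c_F\mu(\Omega)+o(1))W$.
\end{lem}

\begin{pf}
The identity in (i) is the product formula. It shows that the points $\ell g_v$
counted by $f_W$ are at distances $\gg1/W$ from each other at a fixed place $v$.
Part (ii) follows from Siegel's mean value formula.

For (iii), put $\lambda^2=\min\sH(\ell,g)$ and count vectors as in
\ref{schanuel}. The lattices attached to $g$ are ${\cal O}_F$-modules of rank
two. When scaled to covolume $\asymp1$, they have last minimum
$\asymp\lambda^{-1/[F:\Q]}$. This is small compared with the size
$W^{1/2[F:\Q]}$ of the domain, so the count is asymptotic to the volume. We
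impose coprimality only at primes of norm at most $P$. The superfluous vectors
lie on lines with $\sH\leq W/P^2$, and a line carries $O((W/\sH)^{1/2})$ of
them. By (i) their number is $O(W/P+W^{1/2}/\lambda)$. Now let $P\ra\infty$.
\end{pf}

Let $r_v=|\varpi_v|_v\leq1$ for an idele $\varpi$, and put $q=\prod r_v^{-1}$.
For $\alpha\in\P^1(\A_F)$ put $k_\alpha=\sigma\cdot{\rm diag}(1,\varpi^{-1})$.
Here $\sigma$ lies in the standard maximal compact subgroup of
${\rm SL}_2(\A_F)$, with $\alpha_v\sigma_v=(1:0)$ if $r_v<1$, and
$\sigma_v=\varpi_v=1$ otherwise. Then
\begin{equation}\label{zoom}
\delta_v(\ell g_v,\alpha_v)\ll r_v\ \mbox{ for all }v\quad\Longrightarrow\quad
\sH(\ell,gk_\alpha)\ll\sH(\ell,g)/q.
\end{equation}

\begin{lem}\label{mix}
There is a $c>0$ with the following property. If
$\alpha_1,\ldots,\alpha_5\in\P^1(\A_F)$ satisfy
$\delta_v(\alpha_i,\alpha_j)\gg1$ for $i\neq j$ and all $v$, and if
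$W_i\gg q^{-c}$, then
\[ \int_{G(F)\backslash G(\A_F)}\prod_if_{W_i}(gk_{\alpha_i})\,dg
\ll\prod_iW_i. \]
\end{lem}

\begin{pf}
By \ref{twist}(i) we may drop the factors with $W_i\geq1$ and replace each of
the others by the indicator function of $\{f_{W_i}>0\}$. Substitute
$g=h\tau k_{\alpha_1}^{-1}$, where
$h\in{\rm SL}_2(F)\backslash{\rm SL}_2(\A_F)$ and $\tau={\rm diag}(t,1)$ runs
over a compact set. At the cost of multiplying $W_i$ by a constant, the $i$-th
argument becomes $hs_i$, with
$s_i=\tau k_{\alpha_1}^{-1}k_{\alpha_i}\tau^{-1}\in{\rm SL}_2(\A_F)$. The upper
right entries show that $s_i^{-1}s_j$ has height $\gg q$ for $i\neq j$.

By convolution with a fixed bump function, majorize the indicators by smooth
functions $\phi_i$ of fixed level and of mean $O(W_i)$. The functions $1-\phi_i$
have compact support and Sobolev norms $\ll W_i^{-O(1)}$. The adelic multiple
mixing theorem of \cite{BEG} states that the mean of a product of translates of
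such functions differs from the product of their means by at most a constant
times the product of their Sobolev norms times
$(\min_{i\neq j}{\rm height}(s_i^{-1}s_j))^{-\delta}$, for some $\delta>0$. So
the integral is $O(\prod W_i+q^{O(c)-\delta})$, which suffices for small $c$.
\end{pf}

\section{Rational points on adjoint fibrations}

Let $L$ be very ample and elementary. Spread out the data of \ref{elem} over a
small affine open subset $W^\circ\subset W$, and let $H(w)$ be the height for a
projective embedding of $W$. For $w\in W^\circ(F)$ we obtain an \'etale
$F$-algebra $F_w$ and a variety $Y_w$. Let $\Xi\subset X(F)$ be the set of
points lying over those $w$ for which $F_w$ is not a field. It is thin by
Hilbert's irreducibility theorem, and it is empty if $k'=k$.

If $F_w$ is a field and $Y_w(F)\neq\emptyset$, then $Y_w\cong R_{F_w/F}\P^m$.
Outside a subset of codimension two, $aL$ is identified with $-K_{Y_w}$. So the
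metric on $L$ defines a Tamagawa measure on $Y_w$. Let $c(w)>0$ be Peyre's
constant for this measure. It is the constant attached to the fiber in
\cite{BT98b}, and is given by (\ref{cw}) below.

\begin{theo}\label{main}
There is a $\delta>0$ such that, for every sufficiently small nonempty open
$U\subset X$,
\[ N(U\setminus\Xi,L,B)=\Bigl(\sum_wc(w)\Bigr)B^a+O(B^{a-\delta}). \]
The sum is taken over the image of $U(F)\setminus\Xi$ in $W(F)$, and it
converges.
\end{theo}

\begin{pf}
We assume that $U$ lies over $W^\circ$ and that $\beta$ and $\p$ are
isomorphisms on it. Put ${\cal M}=\p_*\beta^*L$. On the generic fiber,
$\p^*{\cal M}=\beta^*L+\Gamma$ with $\Gamma$ effective and exceptional. By
\ref{elem},
\begin{equation}\label{disc}
-K_Y\sim_\Q a{\cal M},\qquad K_{\tilde X_k/Y}-a\Gamma=E_k.
\end{equation}
So ${\cal M}$ has geometric multidegree $(e,\ldots,e)$, where $ae=m+1$. Let
$\bar\Gamma$ be the closure of $\Gamma$ in $\tilde X$.

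\smallskip
{\em Step 1. Coordinates on the fibers.} Let $w$ be in the image of
$U(F)\setminus\Xi$. Call an algebraic number {\em controlled} if it has bounded
degree and height $\ll H(w)^{O(1)}$. We may assume that over $W^\circ$ the
extension $k'/k$ has a generator $\theta$ and that the Azumaya algebra of $P$ is
a free module. The discriminant of $F_w$ and the structure constants of the
specialized algebra are then controlled. By \ref{split} and linear algebra, this
algebra has an isomorphism with ${\rm Mat}_{m+1}(F_w)$ whose coefficients are
controlled.

Such isomorphisms are the rational points of a smooth scheme of finite type over
$W^\circ$, over which $Y$ becomes the Weil restriction of $\P^m$. On each of
finitely many open sets covering this scheme, the sections of ${\cal M}$ are
given by polynomials with regular coefficients. Hence the map
$\P^m(F_w)\dashrightarrow X$ has the form
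\[ y=(z_0:\cdots:z_m)\longmapsto x=(f_0(z):\cdots:f_N(z)),\qquad
f_j(\xi z)=\Nm_{F_w/F}(\xi)^ef_j(z), \]
where the $f_j$ are polynomials with controlled coefficients in the coordinates
of $z$ with respect to the powers of $\theta$. Multiply them by a controlled
integer, so that they become integral polynomials in $F$-linear forms which are
integral on ${\cal O}_{F_w}^{m+1}$. Let $\ga(z)$ be the ideal generated by the
$z_i$, and put
\[ \gc(y)=(f_0(z),\ldots,f_N(z))\,\Nm_{F_w/F}(\ga(z))^{-e},\qquad
\lambda(y)=\frac{\prod_{u|\infty}\max_i|z_i|_u^e}
{\prod_{v|\infty}\max_j|f_j(z)|_v}. \]
Then $\gc(y)$ is an integral ideal of $F$, the condition $\gm\mid\gc(y)$ depends
only on $y$ modulo $\gm$, and
\begin{equation}\label{ht}
H(x)^a=H_{F_w}(y)^{m+1}\bigl(\lambda(y)\Nm\gc(y)\bigr)^{-a},\qquad
\lambda(y)\gg H(w)^{-O(1)}.
\end{equation}

A basis $(t_i)$ of $H^0(Y,{\cal M})$ is likewise given by controlled
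polynomials. Every monomial of multidegree $(e,\ldots,e)$ in the conjugates of
$z$ is a controlled linear combination of them. Therefore $H_{F_w}(y)^e$ is
$\ll H(w)^{O(1)}$ times the height of the projective point $(t_i(x))$. The $t_i$
extend to sections of $\beta^*L+\bar\Gamma$ plus a multiple of $\pi^*A$. It
follows from (\ref{ht}) that, for small $U$ and for
$\Theta=\bar\Gamma+c\pi^*A$ with $c$ large,
\begin{equation}\label{theta}
\max\{H(w),\lambda(y),\Nm\gc(y)\}\ll H_\Theta(x)\ll H(x)^{O(1)}.
\end{equation}

\smallskip
{\em Step 2. Points with large $H_\Theta$.} Let $R$ be an effective
$\beta$-exceptional divisor such that $-R$ is $\beta$-ample. The class
$K_{\tilde X}+a\beta^*L$ has the two effective representatives $\pi^*A+E$ and
$\beta^*(K_X+aL)+K_{\tilde X/X}$. The first stays effective after subtracting a
small multiple of $\Theta$, and the second after subtracting a small multiple of
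$R$. So we can fix $\e_1,\e\in(0,1)$ such that
\[ L'=a\beta^*L-\e_1R-\e\Theta \]
is ample and $K_{\tilde X}+L'$ is effective. Apply \ref{upper} to $L'$. For any
$\e'>0$, for $U$ small in terms of $\e'$, and for $1\leq T\leq B$, we get
\begin{equation}\label{tail}
{\rm Card}\{x\in U(F)\mid H(x)^a\leq B,\ H_\Theta(x)\gg T\}
\ll B^{1+\e'}T^{-\e}.
\end{equation}

\smallskip
{\em Step 3. Truncation.} Let $\Sigma$ be any subset of the image of
$U(F)\setminus\Xi$. Denote by $N_\Sigma(B)$ the number of $x\in U(F)$ over
$\Sigma$ with $H(x)^a\leq B$. Compare it with
\[ N_{\Sigma,T}(B)=\sum_{\substack{w\in\Sigma\\H(w)\leq T}}\
\sum_{\Nm(\gd\gb)\leq T}\mu_F(\gb)\,n(w,\gd,\gb), \]
where $\mu_F$ is the M\"obius function and $n(w,\gd,\gb)$ counts the
$y\in\P^m(F_w)$ with
\[ x\in U,\quad\gd\gb\mid\gc(y),\quad\lambda(y)\leq T,\quad
H_{F_w}(y)^{m+1}\leq B(\lambda(y)\Nm\gd)^a. \]
By (\ref{ht}), only points with $H(x)^a\leq B$ contribute. Such a point has
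weight $1$ if the left side of (\ref{theta}) is at most $T$. In any case its
weight is $O(B^{\e'})$, by the divisor bound. So (\ref{tail}) bounds
$N_\Sigma-N_{\Sigma,T}$.

We evaluate each $n(w,\gd,\gb)$ by \ref{schanuel}, with $Q\ll T^{O(1)}$. The
condition $x\in U$ is absorbed into $\omega$ and affects only the implied
constant. We obtain numbers $c_{\Sigma,T}$ such that
\[ N_\Sigma(B)=c_{\Sigma,T}B+
O\bigl(B^{1+2\e'}T^{-\e}+T^{C}B^{1-\delta_0}\bigr), \]
uniformly in $\Sigma$. The exponents $\e$, $C\geq1$ and $\delta_0\in(0,1)$ do
not depend on $U$ or $\e'$.

Now put $\eta=\delta_0/2C$ and $\e'=\e\eta/4$. Taking $B=(2T)^{1/\eta}$, we find
that $c_{\Sigma,T'}-c_{\Sigma,T}\ll T^{-\e/2}$ for $T\leq T'\leq2T$. Hence
$c_{\Sigma,T}=c_\Sigma+O(T^{-\e/2})$ for some $c_\Sigma$. Taking $T=B^\eta$, we
get
\[ N_\Sigma(B)=c_\Sigma B+O(B^{1-\e\eta/2}). \]
If all points of $\Sigma$ have height greater than $T$, then $c_{\Sigma,T}=0$,
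and so $c_\Sigma\ll T^{-\e/2}$. By additivity,
$c_\Sigma=\sum_{w\in\Sigma}c_{\{w\}}$ for every $\Sigma$.

\smallskip
{\em Step 4. The constant.} Fix $w$. By (\ref{disc}), for some $a'>a$ the
divisor $K_{\tilde X_w/Y_w}-a'\Gamma_w$ has all its coefficients along
exceptional divisors at least $\nu>0$. Pull back the local integrals of
$(\lambda\Nm\gc)^{a'}$ to $\tilde X_w(F_v)$. The integrands become bounded, so
the integrals are finite. At a good place the points reducing into $E_w$ have
measure $O(\Nm v^{-1})$, so the integral is $1+O(\Nm v^{-1-\nu})$. Thus
$(\lambda\Nm\gc)^{a'}$ is integrable on $\P^m(\A_{F_w})$. Dominated convergence
in the expression for $c_{\{w\},T}$ gives
\begin{equation}\label{cw}
c_{\{w\}}=c_{F_w}\int_{\P^m(\A_{F_w})}(\lambda\Nm\gc)^a\,d\mu=c(w).
\end{equation}
The last equality holds because $c_{F_w}$ is Peyre's constant for the standard
metric \cite{Pe} and the integrand is the ratio of the two metrics.
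\end{pf}

\noindent
Combining this with \ref{surf}, \ref{generic} and \ref{ex}, we obtain:

\begin{theo}\label{allsurf}
Let $X$ be a smooth projective surface with $K_X$ not pseudo-effective. The
formula of \ref{main} holds with $\Xi=\emptyset$ for every ample $L$ if $X$ is
not geometrically rational. If $X$ is rational and split, it holds with
$\Xi=\emptyset$ for every ample $L$ outside a locally finite union of
hyperplanes.
\end{theo}

\begin{theo}\label{bundles}
The formula of \ref{main} holds for all the polarized hypersurfaces in \ref{ex},
with $\Xi=\emptyset$ in cases {\rm (i)} and {\rm (ii)}.
\end{theo}

\section{Rational points on Del Pezzo surfaces}

We turn to the case $b\geq2$. In this section all Del Pezzo surfaces are split,
and points on lines are not counted. Heights for a basis of ${\rm Pic}\,X$
define a vector ${\bf h}(x)\in({\rm Pic}\,X)^\vee_\R$. For $u$ in this space put
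$\kappa=\langle-K_X,u\rangle$, and let $N(u)$ be the number of rational points
with $|{\bf h}(x)-u|\leq1$.

Let $P_j$ be finitely many distinct rational points on a surface, and $E_j$ the
curves obtained by blowing them up. The {\em contact datum} of another rational
point $x$ records, for every $v$, the nearest point $P_{j(v)}$ and the distance
$r_v\leq1$ to it, measured with $|\cdot|_v$. At archimedean places we round
$r_v$ up to a power of $2$. At the finitely many archimedean or bad places we
put $r_v=1$ unless the distance is below a small constant. If $r_v=1$, the index
$j(v)$ is not recorded. We have
$H_{E_j}(x)\asymp\prod_{j(v)=j}r_v^{-1}$. Counting ideals shows that the points
with $H_{E_j}\asymp D_j$ for all $j$ have $O(\prod D_j)$ different contact data.

\begin{prop}\label{box}
Let $X$ be a Del Pezzo surface, and let $E_1,\ldots,E_s$ $(s\geq0)$ be disjoint
lines whose contraction gives a surface $S_4$ of degree $4$. Put
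$M=\exp\langle E_1+\cdots+E_s,u\rangle$. There is an $\eta>0$ such that
\[ N(u)\ll_\e e^\kappa M^\e\quad\mbox{whenever}\quad M\leq e^{\eta\kappa}. \]
\end{prop}

\begin{pf}
Among the $16$ lines of $S_4$ choose $E_0$ with $\langle E_0,u\rangle$ minimal.
Contracting it, we present $X$ as the blow-up of $\overline M_{0,5}$ at points
$P_0,\ldots,P_s\in M_{0,5}(F)$. Let $D_{ij}$ be the boundary divisors of
$\overline M_{0,5}$, let $K$ be its canonical class, and let $C_i$ be the fiber
class of the map $\pi_i:\overline M_{0,5}\ra\P^1$ forgetting the $i$-th point.
Then $-K=C_i+C_j+D_{ij}$ and $\sum C_i=-2K$. Put
\[ q=Me^{\langle E_0,u\rangle},\qquad V_i=\exp\langle-K-2C_i,u\rangle,\qquad
W_i=V_i/q, \]
numbered so that $W_1\geq\cdots\geq W_5$. Then
\begin{equation}\label{rel}
e^\kappa=q^{-1}\prod V_i,\qquad V_iV_j=e^{2\langle D_{ij},u\rangle},\qquad
W_iW_j\geq M^{-2}\quad(i\neq j).
\end{equation}
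The last inequality holds by the choice of $E_0$. If $N(u)>0$, then $q,M\gg1$,
and $O(q)$ contact data with $P_0,\ldots,P_s$ occur.

Over $\Z$, the space $\overline M_{0,5}$ is the quotient by $G$ of the scheme of
quintuples in $\P^1$ no three of which coincide. The quotient map has local
sections, and $D_{ij}$ pulls back to a diagonal. So if $x$ is represented by
$(\ell_i)\in\P^1(F)^5$, there is a $g_x\in G(\A_F)$ such that $(\ell_ig_{x,v})$
lies in a fixed compact set of such quintuples for every $v$. For almost all $v$
this is the set of integral ones. Then
$\delta_v(\ell_ig_{x,v},\ell_jg_{x,v})^{-1}$ is a local height for $D_{ij}$. By
\ref{twist}(i) and (\ref{rel}), the points counted by $N(u)$ satisfy
\[ \sH(\ell_i,g_x)\asymp V_i. \]
Fix a quintuple representing each $P_j$. For a contact datum ${\bf r}$, let
$(\alpha_{i,v})_i$ be the quintuple of $P_{j(v)}$, or that of $P_0$ if $r_v=1$.
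We can choose $g_x$ so that $\delta_v(\ell_ig_{x,v},\alpha_{i,v})\ll r_v$. Let
$N(u,{\bf r})$ count the points with datum ${\bf r}$, and let $\Omega$ be a
fixed compact neighborhood of $1$ in $G(\A_F)$. The group $G(F)$ acts freely on
quintuples of distinct points. So a sum over $x$ of volumes in $G(\A_F)$ is an
integral over $G(F)\backslash G(\A_F)$ of a number of quintuples.

\smallskip
{\em Case 1: $W_2\geq1$.} Let $g\in g_x\Omega$. For $i=1,2$, the point
$\ell_ig_v$ is within $O(r_v)$ of a point determined by $\ell_3,\ell_4,\ell_5$,
$g$ and ${\bf r}$, because $G$ is triply transitive. By (\ref{zoom}) and
\ref{twist}(i), this leaves $O(W_i)$ possibilities for $\ell_i$. We may assume
$V_4\gg1$, again by \ref{twist}(i). Hence
\[ N(u,{\bf r})\ll W_1W_2V_3V_4\int f_{O(V_5)}(g)\,dg\ll q^{-2}\prod V_i. \]
Summing over ${\bf r}$ gives $N(u)\ll e^\kappa$.

\smallskip
{\em Case 2: $W_5\geq q^{-c}$, with $c$ as in \ref{mix}.} The elements of
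$\Omega$ within $r_v$ of the identity at every $v$ form a set $\Omega_{\bf r}$
of volume $\gg q^{-3}$. For $g\in g_x\Omega_{\bf r}$ we have
$\sH(\ell_i,gk_{\alpha_i})\ll W_i$ by (\ref{zoom}). So \ref{mix} gives
$N(u,{\bf r})\ll q^3\prod W_i=q^{-2}\prod V_i$, and again $N(u)\ll e^\kappa$.

\smallskip
{\em Case 3: $W_2<1$ and $W_5<q^{-c}$.} By (\ref{rel}), $q\leq M^{2/c}$. The
point $t=\pi_1(x)$ satisfies $H_F(t)^2\asymp V_2V_3V_4V_5\leq q^4$. For
$\eta\leq c/8$ we also have $W_1=e^\kappa/(V_2V_3V_4V_5)\geq1$.

Fix $t$ and a quadruple $\ell_2,\ldots,\ell_5$ representing it. Since $x$ is not
on a line, $t$ differs from $0,1,\infty$ and from all $\pi_1(P_j)$. It is within
$O(r_v)$ of $\pi_1(P_{j(v)})$ at every $v$, so the divisor bound leaves
$O(M^\e)$ contact data. No three of the four points $\ell_ig_{x,v}$ are close
together. Therefore the image of $g_{x,v}$ in the tree or symmetric space of
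$G(F_v)$ lies on the segment joining the branch points of the convex hull of
$\ell_2,\ldots,\ell_5$, up to a bounded distance at finitely many places. The
length of this segment is the logarithmic local height of $t$ relative to
$\{0,1,\infty\}$. So the possible $g_x$ are covered by $O(M^\e)$ translates of a
fixed compact set. For each datum and translate there are $O(W_1)$ choices of
$\ell_1$, as in Case 1. In total $N(u)\ll V_2V_3V_4V_5W_1M^{2\e}=e^\kappa
M^{2\e}$.
\end{pf}

Let $\alpha(S)$ be the volume of the slice $\kappa=1$ of the nef cone of curves
of $S$, for the measure $du/d\kappa$. Let $\tau_S$ be the Tamagawa measure
\cite{Pe} of a metric on $-K_S$. The next statement does not use \ref{vojta}.

\begin{prop}\label{dp}
Let $S$ be a Del Pezzo surface of degree at least $4$ and of Picard rank
$b\geq2$. For every continuous adelic metric on $-K_S$ and every sufficiently
small nonempty open $U\subset S$,
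\[ N(U,-K_S,B)\sim\alpha(S)\tau_S(S(\A_F))B(\log B)^{b-1}. \]
\end{prop}

\begin{pf}
It suffices to prove the formula, together with equidistribution for $\tau_S$,
for one metric. In degree at least $6$ the surface is toric and this is known
(\cite{BT98a}, \cite[Theorem 2]{TTT}).

Let the degree be $4$ or $5$. Then $N(u)\ll e^\kappa$ on $U$ by \ref{box}. In
degree $5$ one first blows up a general point and sums over the new coordinate
of $u$. By dominated convergence, it is enough to prove that
\begin{equation}\label{all}
e^{-\kappa}\sum_{x\in U(F)}\delta_{(x,\,{\bf h}(x)-u)}\longrightarrow
\tau_S\otimes e^{\langle-K_S,t\rangle}dt
\end{equation}
on compactly supported continuous functions, when $\kappa\ra\infty$ and
$u/\kappa$ tends to an interior point $u_0$ of the nef cone with
$\langle K_S+2C,u_0\rangle\neq0$ for all conic classes $C$.

There are conic classes $C_1,C_2$ with $C_1\cdot C_2=1$ and
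$\langle-K_S-2C_\nu,u_0\rangle>0$ for $\nu=1,2$. In degree $4$ this holds
because the ten conic classes form five pairs with sum $-K_S$. In degree $5$ it
follows from $-K_S=C_i+C_j+D_{ij}$. These classes present $S$ as the blow-up of
$\P^1\times\P^1$ at $r=b-2$ points $Q_i=(a_{i1},a_{i2})$, with exceptional
curves $E_i$. We use the height $H_F(x_1)^2H_F(x_2)^2/\prod H_{E_i}(x)$, and put
\[ X_\nu=e^{\langle C_\nu,u\rangle},\quad D_i=e^{\langle E_i,u\rangle},\quad
D=\prod D_i,\quad W_\nu=X_\nu^2/D,\quad R=e^\kappa=W_1W_2D. \]
For some $\delta>0$, all the numbers $W_\nu$, $D_i$ and $X_\nu/D_i$ exceed
$R^{2\delta}$.

Let $\Sigma$ be any finite set of places containing the archimedean and bad
ones. By (\ref{zoom}) and \ref{twist}(i), each contact datum with the $Q_i$
accounts for $O(W_1W_2)$ points, of which $O(W_1+W_2)$ lie outside $U$. Only
$O(DT^{-1/2})$ data have $\prod_{v\in\Sigma}r_v\leq1/T$. So it suffices to count
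the pairs $(x_1,x_2)$ subject to the following conditions. They lie in a product
$\Omega_1\times\Omega_2$ of boxes at the places of $\Sigma$, bounded away from
the $Q_i$ at each of these places. The ratios $H_F(x_\nu)^2/X_\nu^2$ and
$\Nm\gd_i/D_i$ lie in fixed intervals $I_\nu$ and $J_i$. Here $\gd_i$ is the
largest modulus prime to $\Sigma$ for which $x\equiv Q_i$.

Fix a tuple $\gd=(\gd_i)$ of pairwise coprime ideals of this size. Let $k_\nu$
be the element $k_\alpha$ of (\ref{zoom}) for the congruences
$x_\nu\equiv a_{i\nu}\bmod\gd_i$. For all but $o(D)$ tuples we claim that
\begin{equation}\label{skew}
W_\nu\min_\ell\sH(\ell,k_\nu)\gg R^\delta.
\end{equation}
Write $\gd_i=\gd_i'\gd_i''$, where $\gd_i'$ is the largest divisor modulo which
$\ell\equiv a_{i\nu}$, and put $n=\prod\Nm\gd_i''$. Then
$\sH(\ell,k_\nu)\asymp H_F(\ell)^2n^2/D$. For $\ell=a_{i\nu}$ this gives
$W_\nu\sH\asymp(X_\nu/D_i)^2$, as required. Suppose that another $\ell$ has
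$\sH\leq R^{-\delta}$, with $n$ in a given dyadic interval. There are
$O(R^{-\delta}D/n^2)$ choices of $\ell$, then $O(R^\e)$ choices of the $\gd_i'$,
and $O(nR^\e)$ choices of the $\gd_i''$. This proves the claim.

For $v\notin\Sigma$, the requirement that $x$ have contact exactly $\gd$ at $v$
is a condition on the reduction of $(x_1k_1,x_2k_2)$. If $v$ divides no $\gd_i$,
it excludes $r$ points. Otherwise it excludes one point and one line of each
ruling. Impose these conditions for $\Nm v\leq P$. By (\ref{skew}), the
resulting number of pairs is given by \ref{twist}(iii). The pairs which violate
a condition at some $\Nm v>P$ fall into three classes.
\begin{itemize}
\item If $v\mid\prod\gd_i$, there are $O(W_1W_2/\Nm v+W_1+W_2)$ of them, by
(\ref{zoom}) and \ref{twist}(i). The sum over $v$ and $\gd$ is $O(R/P)+o(R)$.
\item If $v\nmid\prod\gd_i$ and $\Nm v\leq R^\delta$, there are
$O(W_1W_2/\Nm v^2)$ of them. The sum is $O(R/P)$.
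\item The remaining pairs have anticanonical height $O(R^{1-\delta})$, and each
one in $U$ occurs for $O(R^\e)$ tuples $\gd$. They contribute $o(R)$.
\end{itemize}
Let $P\ra\infty$, and undo the change of variables by $k_\nu$. The count becomes
\[ c_F^2\,\mu(\Omega_1)\mu(\Omega_2)\,|I_1||I_2|X_1^2X_2^2\sum_\gd m(\gd)+o(R),
\]
where $m(\gd)$ is the $\mu\otimes\mu$-measure of the adelic pairs with contact
exactly $\gd$ outside $\Sigma$.

The series $\sum m(\gd)\prod\Nm\gd_i^{2-s_i}$ is $\prod\zeta_F(s_i)$ times an
Euler product which converges absolutely near $(1,\ldots,1)$. Hence the sum over
$\Nm\gd_i\in D_iJ_i$ is asymptotic to
\[ ({\rm Res}_{s=1}\zeta_F)^r\prod_{v<\infty}
\Bigl((1-\Nm v^{-1})^r\,\omega_v\Bigr)\prod_i\int_{D_iJ_i}\frac{dt}{t^2}, \]
where $\omega_v=\int\prod_iH_{E_i,v}\,d(\mu_v\otimes\mu_v)$ for
$v\notin\Sigma$ and $\omega_v=1$ otherwise. This is (\ref{all}), because the
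Tamagawa measure of $\P^1$ is $2c_F\mu$ and the blow-up multiplies the local
measures by the local heights $\prod_iH_{E_i,v}$.
\end{pf}

Now let $X$ be a Del Pezzo surface and $L$ a very ample divisor which falls
under the second case of \ref{surf}. The map $X\ra S$ is the blow-up of distinct
rational points $P_j$, and
\[ aL=-K_S-\sum\theta_jE_j,\qquad 0<\theta_j<1. \]
Fix a metric on $-K_S$ coming from a model at almost all places. Then
$H^a=H_{-K_S}/\prod_v\lambda_v$, where $\lambda_v$ is continuous away from the
$P_j$ and $\lambda_v\asymp\prod_jH_{E_j,v}^{\theta_j}$, with equality for almost
all $v$. The Tamagawa number of \cite{BT98b} is
\[ \tau_L=\int_{S(\A_F)}\prod_v\lambda_v\,d\tau_S. \]
It is finite, as in Step 4 of the proof of \ref{main}.

\begin{theo}\label{logs}
Let $X$ be a split Del Pezzo surface of degree at most $4$, and suppose that
$2\leq b\leq6$. For every sufficiently small nonempty open $U\subset X$,
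\[ N(U,L,B)\sim a^{b-1}\alpha(S)\,\tau_L\,B^a(\log B)^{b-1}. \]
\end{theo}

\begin{pf}
Factor $X\ra S$ through a surface $S_4$ of degree $4$. Put
$\nu=\min(1-\theta_j)$ and $\Pi(x)=\prod_jH_{E_j}(x)$. A point with
$H(x)^a\leq B$ satisfies $H_{-K_X}(x)\ll B\,\Pi(x)^{-\nu}$. Fix a small
$\eta'>0$. By \ref{upper}, only $o(B)$ points of $U$ have
$H_{-K_X}\leq B^{1-\eta'}$. For the others $\Pi\ll B^{\eta'/\nu}$, so \ref{box}
applies, with $M\ll\Pi$.

Sum its bound over unit boxes. Once $\kappa$ and the $\langle E_j,u\rangle$ are
fixed, each of the remaining $b-1$ coordinates takes $O(\log B)$ values.
Therefore
\begin{equation}\label{tight}
{\rm Card}\{x\in U(F)\mid H(x)^a\leq B,\ \Pi(x)\geq T\}\ll
T^{-\nu/2}B(\log B)^{b-1}+B.
\end{equation}

For a large finite set of places $\Sigma$ and a large $T'$, the function
\[ H'=H_{-K_S}\Big/\prod_{v\in\Sigma}\min(\lambda_v,T') \]
is the anticanonical height of a continuous adelic metric on $S$. We have
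$H'\geq H^a$. If $\Sigma$ and $T'$ are large in terms of $T$, equality holds at
all points with $\Pi<T$. Apply \ref{dp} to $H'$, bound the difference of the two
counts by (\ref{tight}), and let $T\ra\infty$. The Tamagawa numbers increase to
$\tau_L$. Finally replace $B$ by $B^a$.
\end{pf}

\begin{theo}\label{cubic}
Let $X$ be a smooth cubic surface over a number field $F$ whose $27$ lines are
defined over $F$, and let $U$ be their complement. For every ample divisor $L$
not proportional to $-K_X$,
\[ N(U,L,B)\sim cB^a(\log B)^{b-1}, \]
where $c>0$ is the constant of \ref{main} if $b=1$, and that of \ref{logs}
otherwise.
\end{theo}

\begin{pf}
By \ref{surf}, either $L$ is elementary with $k'=k$, or $2\leq b\leq7$. The case
$b=7$ means that $S=X$ and $aL=-K_X$. So the formula holds on a small open
subset, and it remains to restore finitely many curves $C$ which are not lines.

Such a curve is nef. It has $O(B^\e)$ points unless its normalization is
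$\P^1_F$. In that case $aL\cdot C\geq-K_X\cdot C\geq2$, so it has $O(B^a)$
points. This is negligible for $b\geq2$. For $b=1$, equality means that $C$ is a
conic orthogonal to $K_X+aL$. This is impossible if $S$ has degree $9$.
Otherwise $C$ is a smooth fiber of the adjoint fibration, and it contributes its
own term $c(w)B^a$.
\end{pf}

\section{Conclusions}

The conjecture of Batyrev and Manin \cite{BM} concerns all ample divisors. Its
constant was interpreted by Peyre \cite{Pe} and by Batyrev and Tschinkel
\cite{BT98b}. The cubic bundles of \cite{BT96} showed that removing a closed
subset is not always enough. The present form is the following (see \cite{LST}).

\begin{conj}\label{conj}
Let $X$ be a smooth projective rationally connected variety over $F$ such that
$X(F)$ is not thin, and let $L$ be ample. Outside a suitable thin set, the
number of rational points of height at most $B$ is asymptotic to
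$cB^a(\log B)^{b-1}$, with $c$ given by Tamagawa numbers.
\end{conj}

Theorem \ref{cubic} proves \ref{conj} for split cubic surfaces on the whole
ample cone except one ray. Theorem \ref{allsurf} proves it for a generic
polarization of any rational surface, over every field which splits the surface.
Theorem \ref{bundles} proves it for the cubic bundles of \cite{BT96} on one side
of the anticanonical ray. All three rest on \ref{vojta}.

The closest earlier result is due to Frei and Loughran \cite{FL}. They counted
points on conic bundle surfaces, including some cubic surfaces, by summing over
the fibers, for divisors $-K_X+tC$ with $C$ a fiber and $t$ large enough.
McKinnon \cite{McK} derived the upper bound of Batyrev and Manin for K3 surfaces
from Vojta's conjecture, through a repulsion principle for rational points. The
proof of \ref{upper} combines that idea with the fiber powers of \cite{CHM}.
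Vojta's inequality has also been used to count points on compactifications of
semisimple groups \cite{TTT}.

Proposition \ref{dp} is included because we need all metrics over all number
fields. Asymptotic formulas for split quintic surfaces are due to de la
Bret\`eche \cite{dlB} and to Bernert and Derenthal \cite{BD}. For quartic
surfaces with conic bundles, see the asymptotic formula in \cite{dlBB} and the
bounds in \cite{BS}. Counting with all heights at once was proposed in
\cite{Pe2}, and multiple mixing was applied to rational points in \cite{GTT}.

We do not obtain an asymptotic formula for the anticanonical height on a cubic
surface, nor for the bundles of \cite{BT96} when $p\geq nq$. For unconditional
upper bounds for the anticanonical height in these cases, see \cite{BV} and the
references there.

\end{document}
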